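# Exact Rate of Disturbance Propagation in Chaotic Map Lattices with Long-Range Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spreading of a single-site disturbance is determined rigorously for a class of deterministic lattices of expanding circle maps. The coupling is weak and decays as $|x|^{-\alpha}$, in any dimension $d<\alpha$. The front advances at the exponential rate $S=\inf_{q>d/\alpha}L(q)/(\alpha q-d)$, where $L(q)$ is the generalized Lyapunov exponent. This rate is the same for infinitesimal and for finite disturbances. It is strictly larger than the accepted value $\lambda/\alpha$, where $\lambda$ is the maximal Lyapunov exponent. The comoving exponent of the largest amplitude is also obtained.

PACS numbers: 05.45.Ra, 05.45.Jn

How fast a local error invades an extended chaotic system is a basic question in the study of predictability, synchronization and information scrambling. With short-range coupling the disturbed region grows at a finite speed. This speed is the zero of the comoving Lyapunov exponent [1], unless nonlinear mechanisms push the front faster [2].

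A coupling that decays as $|x|^{-\alpha}$ can make the speed infinite [3]. Torcini and Lepri [4] studied this case for coupled map lattices (CML) by replacing the local multipliers with $e^\lambda$. They obtained the profile $e^{\lambda t}|x|^{-\alpha}$, supported it by simulations, and concluded that the farthest site above a threshold lies at distance $e^{\lambda t/\alpha}$. The same picture has since been used for quantum models [5] and, most recently, for classical spin chains [6].

Rigorous results exist in neighbouring settings. The analogous law is a theorem for the fractional Fisher–KPP equation, whose medium does not fluctuate [7]. Classical lattices obey upper bounds of Lieb–Robinson type [8]. For fractional stochastic heat equations, upper and lower bounds are known on the exponential rate at which moments spread [9]. To our knowledge, the exact rate has not been established for any deterministic chaotic lattice.

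In this Letter we determine that rate and show that the law $\lambda/\alpha$ fails. The coupling seeds exponentially many sites, and the front is set by those few that amplify their seed at an atypical rate. The variational formula resembles that of directed polymers on trees [10], and multiplier fluctuations are already known to raise $\lambda$ in globally coupled maps [11]. Here the multipliers are correlated, the Jacobian has entries of both signs, and finite disturbances obey no comparison principle.

We consider variables $u(x,t)\in\mathbb R/\mathbb Z$, $x\in\mathbb Z^d$, evolving by

$$u(x,t+1)=f(\tilde u(x,t)),\qquad \tilde u(x,t)=u(x,t)+\frac{\varepsilon}{2\pi}\sum_{y\ne x}w(x-y)\sin 2\pi[u(y,t)-u(x,t)].\tag{1}$$

The weights $w(x)\propto|x|^{-\alpha}$ have unit sum, and $\alpha>d$. This is the circle version of the model of Ref. [4], which is recovered by linearizing the sine. We write $u(t+1)=F(u(t))$ and $q_c=d/\alpha$.

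The map $f$ is $C^3$, has degree $b$, and has smallest and largest slopes $m_->1$ and $m_+$. We assume that

$$\max|f''|<(m_--1)^2\tag{2}$$

and that some periodic orbit has a Lyapunov exponent different from $\ln b$. An example is $f(z)=2z+(20\pi)^{-1}\sin2\pi z$. Because of the second assumption, the single-map exponent

$$L_0(q)=\lim_{m\to\infty}\frac1m\ln Z_m(q),\qquad Z_m(q)=\sum_{f^m(z)=0}[(f^m)'(z)]^{q-1},\tag{3}$$

is strictly convex, with $L_0(0)=0$ and $L_0(1)=\ln b$ [12].

The initial state is drawn from the natural invariant measure, with averages $\langle\cdot\rangle$. This is the limit, constructed below, of the absolutely continuous invariant measures of finite boxes.

Let $A_k=DF(u(k))$ and $G_{s,t}=A_{t-1}\cdots A_s$. An infinitesimal disturbance is $\delta u(x,t)=G_{0,t}(x,0)$. As in Ref. [4], its front $r(t)$ is the largest $|x|$ with $|\delta u(x,t)|\ge\theta$, for a fixed $\theta>0$.

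For a finite disturbance, let $v$ be the orbit of $u(0)+\tau e_0$, where $e_0$ is the unit vector at the origin and $0<|\tau|\le1/2$. Let $\Delta\in[-1/2,1/2)$ represent $v-u$. The front $r_\tau(t)$ is the largest $|x|$ such that $|\Delta(x,k)|\ge\theta$ for some $k\le t$, where now $\theta\le1/(4m_+)$.

We shall prove that there is $\varepsilon_0(f,\alpha,d)>0$ such that the following statements hold for $0<\varepsilon<\varepsilon_0$.

(i) For every $q>q_c$ the generalized Lyapunov exponent exists:

$$L(q)=\lim_{t\to\infty}\frac1t\ln\sum_x\langle|\delta u(x,t)|^q\rangle.\tag{4}$$

(ii) For every $R\ge0$, almost surely,

$$\lim_{t\to\infty}\frac1t\ln\max_{|x|\ge e^{Rt}}|\delta u(x,t)|=\Lambda^*(R)\equiv\inf_{q>q_c}\frac{L(q)-(\alpha q-d)R}{q}.\tag{5}$$

The exponent $\lambda=\lim t^{-1}\ln\|\delta u(t)\|_\infty$ exists and equals $\Lambda^*(0)$. For $a<\Lambda^*(R)$, the number $N_t$ of sites with $|x|\ge e^{Rt}$ and $|\delta u(x,t)|\ge e^{at}$ obeys, almost surely,

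$$\lim_{t\to\infty}\frac{\ln N_t}{t}=\Sigma(R,a)\equiv\inf_{q>q_c}[L(q)-qa-(\alpha q-d)R].\tag{6}$$

(iii) Almost surely,

$$\lim_{t\to\infty}\frac{\ln r(t)}t=\lim_{t\to\infty}\frac{\ln r_\tau(t)}t=S\equiv\inf_{q>q_c}\frac{L(q)}{\alpha q-d}.\tag{7}$$

(iv) One has $S>\lambda/\alpha$, and the gap does not close as $\varepsilon\to0$:

$$\lim_{\varepsilon\to0}S=\inf_{q>q_c}\frac{L_0(q)}{\alpha q-d}\;>\;\frac{L_0(q_c)}{d}=\lim_{\varepsilon\to0}\frac\lambda\alpha.\tag{8}$$

The proof proceeds through a mixing estimate, Eq. (16), a moment bound, Eq. (17), a lower bound on rare growth, Eq. (20), and a seeding estimate, Eq. (25).

We begin with elementary bounds. Put $\omega_\beta(x)=(1+|x|)^{-\beta}$ and $\Omega_\beta(x,y)=\omega_\beta(x-y)$, and omit the index when $\beta=\alpha$. For $\beta>d$ one has $\omega_\beta*\omega_\beta\le C\omega_\beta$. Absolute values and inequalities of matrices are entrywise, $C$ and $c$ denote positive constants, and the terms $o(t)$ are deterministic.

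A derivative of $F_x$ of order one to three, involving the set $Y$ of variables, is bounded by

$$C\prod_{y\in Y\setminus\{x\}}\varepsilon\,\omega(x-y).\tag{9}$$

Since $m_+-m_-\le\frac12\max|f''|$, Eq. (2) implies $m_+<m_-^2$. Fix $M>m_+$ and $\kappa>1/m_-$ with $M\kappa^2<1$. From $DF=\mathrm{diag}\,f'(u_x)+O(\varepsilon\Omega)$ we get, for small $\varepsilon$,

$$|G_{s,s+n}|\le CM^n\Omega,\qquad |G_{s,s+n}^{-1}|\le C\kappa^n(\mathrm{Id}+\varepsilon\Omega).\tag{10}$$

Following Ref. [13], we describe orbits by symbols. After a rotation $f(0)=0$, and the lift of $F$ to bounded real sequences has a contracting inverse. Each array $\sigma(x,k)\in\{0,\dots,b-1\}$, $k\in\mathbb Z$, therefore determines a unique bounded sequence with

$$u(k)=F^{-1}(u(k+1)+\sigma(k)),\qquad \frac{\partial u(k)}{\partial\sigma(y,s)}=G_{k,s+1}^{-1}e_y\quad(k\le s).\tag{11}$$

In derivatives the symbols are treated as real variables. Note that $u(k)$ depends only on the symbols at times $\ge k$.

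The uncoupled orbit $u^0\in[0,1]$ with the same symbols satisfies $u=u^0+O(\varepsilon)$. Hence, for fixed $m$,

$$G_{s,s+m}=\mathrm{diag}(D_x)+O_m(\varepsilon\Omega),\qquad D_x=(f^m)'(u^0(x,s)).\tag{12}$$

We call $\sigma(x,s),\dots,\sigma(x,s+m-1)$ a word at $x$. By bounded distortion, it fixes $D_x$ up to a factor $C_0$ independent of $m$.

In a finite box the symbols label all preimages. The invariant measure is then the image of the Gibbs measure with energy $H=\sum_k\Phi(u(k))$, where $\Phi=\ln\det DF$ [12]. Let $H^0$ be the uncoupled energy. For $i=(x,s)$ and $j=(y,s')$ we have, uniformly in the box,

$$|\partial_i(H-H^0)|\le C\varepsilon,\qquad|\partial_i\partial_jH|\le C\kappa^{|s-s'|}\omega(x-y).\tag{13}$$

The first bound follows from Eq. (11), from $\partial_x\Phi=\mathrm{tr}(A^{-1}\partial_xA)=f''(u_x)/f'(u_x)+O(\varepsilon)$, and from the fact that $G_{k,s+1}^{-1}e_x$ is within $C\varepsilon\kappa^{s-k}$ of its uncoupled value in $\ell^1$.

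For the second, Eq. (9) bounds the $z$th row sum and column sum of $|A^{-1}\partial_xA|$ by $C\omega(z-x)$. Differentiating the trace then gives $|\partial_x\partial_y\Phi|\le C\omega(x-y)$. Since $\sum_z|\partial_x\partial_yF_z|\le C\omega(x-y)$, differentiating Eq. (11) twice gives

$$\|\partial_i\partial_ju(k)\|_1\le\kappa\|\partial_i\partial_ju(k+1)\|_1+C\kappa^{s+s'-2k}\omega(x-y)$$

for $k\le\min(s,s')$, while the left side vanishes for larger $k$. The chain rule and summation over $k$ prove Eq. (13).

The same majorants show that energy differences converge uniformly as the box grows. Limit measures are thus Gibbs measures. Conditionally on all other symbols, a word of length $m$ has probability

$$e^{O(1+\varepsilon m)}/D_x.\tag{14}$$

The finite-volume density is a limit of sums of $\exp[-\sum_{k=-n}^{-1}\Phi(u(k))]$ over backward orbits. By the first-derivative bound, its logarithm is uniformly Lipschitz in each coordinate. For continuous $\phi\ge0$ and $|s|\le1$ this gives

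$$\langle\phi(u+se_0)\rangle\le C\langle\phi(u)\rangle.\tag{15}$$

We use Dobrushin's comparison theorem [14] in the following form. Let $\Gamma_{ij}$ bound the change, in total variation, of the conditional law of symbol $i$ when symbol $j$ is changed, and suppose $\sup_i\sum_j\Gamma_{ij}<1$. Then each boundary condition, on any region, determines a unique Gibbs measure. If two boundary conditions differ only on $J'$, the averages of a continuous $\phi$ differ by at most $\sum_i\sum_{j\in J'}\mathrm{osc}_i\phi\sum_{n\ge0}(\Gamma^n)_{ij}$.

One may take for $\Gamma_{ij}$ a quarter of the largest mixed difference of $H$. For $H^0$ and two symbols at the same site, $n$ steps apart, this difference is at most $2\max|f''|\,m_-^{-n}/(m_--1)$. The resulting sum is $\max|f''|/(m_--1)^2<1$. By Eq. (13), the coupling adds at most $C\min\{\varepsilon,\kappa^{|s-s'|}\omega(x-y)\}$ to $\Gamma_{ij}$.

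For small $\gamma$ and then small $\varepsilon$, we thus have $\sum_j\Gamma_{ij}\varpi(i-j)<1$ with the submultiplicative weight $\varpi(x,k)=(1+|x|)^\gamma e^{\gamma|k|}$. The limit measure is therefore unique, and invariant under space and time shifts. Moreover, two boundary conditions differing only on $J'$ give laws $P,P'$ on a finite set $J$ with

$$\Big|\ln\frac{P(\sigma_J)}{P'(\sigma_J)}\Big|\le C\sum_{i\in J}\max_{j\in J'}\frac1{\varpi(i-j)}.\tag{16}$$

To see this, let $\sigma_J$ and $\sigma'_J$ differ only at $i$. Then $P(\sigma'_J)/P(\sigma_J)$ is the average, given $\sigma_J$, of the Boltzmann factor of that change. This factor is bounded above and below, and its oscillations obey the second bound in Eq. (13). By the comparison theorem, the ratios for $P$ and $P'$ agree up to a factor $\exp[C\max_j1/\varpi(i-j)]$. Changing one symbol at a time and normalizing gives Eq. (16).

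We next estimate the moments. Fix $q>q_c$ and put $p=\min(q,1)$. Let $[X]_t$ be the supremum of $\langle|X|^q\mid\text{symbols at times}\ge t\rangle^{p/q}$ over those symbols. This quantity is subadditive in $X$. Also $[XY]_t\le[X]_t[Y]_k$ if $k\le t$ and $X$ depends only on the symbols at times $\ge k$.

The kernels $g_n(z)=[G_{0,n}(0,z)]_n$ therefore satisfy $g_{n+n'}\le g_n*g_{n'}$. Hence $g=\lim n^{-1}\ln\|g_n\|_1$ exists, and it is positive by Eq. (10). Split $n$ into $j$ blocks of fixed length $T$ and a remainder. In each term of the convolution some step has length at least $|z|/(j+1)$, so

$$g_n(z)\le C_T(j+1)^{1+\alpha p}\|g_T\|_1^j\,\omega(z)^p.$$

Since $T$ is arbitrary, setting $L(q)=qg/p$ yields

$$\langle|G_{0,n}(x,y)|^q\rangle\le g_n(y-x)^{q/p}\le e^{L(q)n+o(n)}\omega(x-y)^q.\tag{17}$$

This tail bound and $\|g_n\|_1\ge e^{gn}$ also show that $g_n^*\equiv\max_zg_n(z)=e^{gn+o(n)}$.

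The bound is stable under perturbations. Let $d/p<\beta\le\alpha$ and $|\bar A_k-A_k|\le\eta_k\Omega_\beta$. Expand the product $\bar G$ in the differences $\bar A_k-A_k$. Replace each difference by $\eta_k\Omega_\beta$, and each intervening block $G$ by $|G|$. This gives a majorant $\mathcal E\ge|\bar G-G|$ that depends only on the unperturbed orbit. Applying Eq. (17) to each block, we find for any $\zeta>0$

$$[\mathcal E_{0,n}(x,y)]_n\le C_\zeta e^{(g+\zeta)n}\Big\{\prod_k(1+C_\zeta\eta_k^p)-1\Big\}\,\omega_\beta(x-y)^p.\tag{18}$$

In particular, if $n\le t$ and $\eta_k=\eta$ is exponentially small in $t$, then

$$[\mathcal E_{0,n}(x,y)]_n^{q/p}\le\eta^qe^{L(q)n+o(t)}\omega_\beta(x-y)^q.\tag{19}$$

Row and column sums obey the same bound without the last factor.

One such perturbation is the *truncation at range $\ell$*, denoted by a hat. Set $\hat A_k(x,y)=0$ for $|x-y|>\ell$. Compute the other entries after replacing by $0$ all symbols farther than $2\ell$ from $x$ or later than $k+\ln\ell$. Take $\beta<\alpha$ and $2c_0=\min\{\alpha-\beta,\alpha-d,\ln(1/\kappa)\}$. Equations (9)–(11) give $|\hat A_k-A_k|\le\ell^{-c_0}\Omega_\beta$ for large $\ell$.

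To identify $L$ with the limit (4), we must show that the supremum in $[\cdot]_n$ is not due to very improbable futures. Take $\gamma'<\min\{1/2,\gamma/(2d)\}$ and $2\zeta<c_0p\gamma'$. In the spirit of Pliss [15], call $n$ a record if $g^*_{n-j}\le e^{-(g-\zeta)j}g_n^*$ for all $0\le j\le n$. Maximizing $g_n^*e^{-(g-\zeta)n}$ over $n\le t$ produces a record $n=t-o(t)$.

Truncate $A_{n-j}$ at range $\ell_j=\ell e^{\gamma'j}$. Telescoping the product and using Eq. (18) gives, at a record,

$$[(\hat G_{0,n}-G_{0,n})(0,z)]_n\le C\sum_je^{(g+\zeta)j}\ell_j^{-c_0p}g^*_{n-j}\le C\ell^{-c_0p}g_n^*.$$

Fix $\ell$, independently of $n$, so that this is at most $g_n^*/16$.

The truncated row involves at most $C_\ell e^{2d\gamma'j}$ symbols at time $n-j$, and a bounded number at times $\ge n$. Consider two futures that agree on a large finite neighbourhood $J_0$ of $(0,n)$. They give the same truncated row as a function of the past. Since $2d\gamma'<\gamma$, Eq. (16) shows that its two laws agree within a factor 2, with the size of $J_0$ independent of $n$.

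Choose $z$ and a future that realize at least half of $g_n^*$. Every future agreeing with this one on $J_0$ then realizes at least $g_n^*/16$. Such futures have probability at least $c^{|J_0|}$, so $\langle|G_{0,n}(0,z)|^q\rangle\ge c(g_n^*)^{q/p}$.

By Eq. (10), further factors on the right cannot reduce the sup norm of a row by more than a constant. The lower bound thus extends to a row of $G_{0,t}$ for every $t$, and by Eq. (17) a single entry carries it up to $e^{o(t)}$. This proves (i).

It also shows that the $q$th moments of the $\ell^1$ and $\ell^\infty$ norms of a row or column are $e^{L(q)t+o(t)}$. Hence $L$ is convex and $L(q)/q$ is nondecreasing. Both $L(q)/q$ and the slopes of $L$ lie in $[\ln(1/\kappa),\ln M]$.

We now turn to rare growth. Let $h$ be any subgradient of $L$ at $q$, and put $I=qh-L(q)\ge0$. We claim that

$$P\big(\|e_0^TG_{0,t}\|_\infty\ge e^{ht-o(t)}\big)\ge e^{-It-o(t)}.\tag{20}$$

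If $L$ is differentiable at $q$, the moments of nearby orders show that growth rates away from $h$ contribute negligibly to the $q$th moment. This gives Eq. (20), for columns as well as rows. Approximation by points of differentiability gives it for the one-sided derivatives $h_1,h_2$ at any $q$, with $I_i=qh_i-L(q)$.

For $h_1<h<h_2$, write $t=n_1+n_2$ with $h_1n_1+h_2n_2=ht+O(1)$. We join an early block of length $n_1$ to a late block of length $n_2$ across a gap of length $n=K\nu t+O(1)$. Here $K$ is a large constant and $\nu$ is small. The difficulty is to exclude cancellation between the blocks.

Let $\xi=e_0^TG_{n_1+n,t+n}$. With probability at least $e^{-I_2n_2-o(t)}$, we have both $\|\xi\|_\infty\ge e^{h_2n_2-o(t)}$ and $\|\xi\|_1\le e^{\nu t}\|\xi\|_\infty$. The second requirement removes a negligible part of the first event, by Markov's inequality. Fix such symbols at times $\ge n_1+n$, and let $y$ maximize $|\xi|$.

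By Eq. (17), we may require a large column of $G_{0,n_1}$ to attain its maximum within $e^{o(t)}$ of its index. Fixing the displacement costs a factor $e^{-o(t)}$. Thus, for a suitable $z$, the column $\chi=G_{0,n_1}e_z$ satisfies

$$|\chi(y)|\ge c_1\max\{\|\chi\|_\infty,\;e^{h_1n_1-o(t)}\}\tag{21}$$

with $c_1=1$ and unconditional probability at least $e^{-I_1n_1-o(t)}$.

Truncate at $\ell=e^{\nu t}$. By Eq. (19), an error above $\ell^{-c_0/2}e^{h_1n_1}$ has probability exponentially smaller than $e^{-I_1n_1}$, with or without conditioning on the late symbols. For large $K$, Eq. (16) shows that this conditioning changes the law of $\hat\chi$ by at most a factor 2. Passing from $\chi$ to $\hat\chi$ and back, Eq. (21) holds with $c_1=1/2$ and *conditional* probability at least $e^{-I_1n_1-o(t)}$.

This property survives any change of the symbols at times $\ge s=n_1$, by the holonomy argument for bunched cocycles [16]. Mark the changed orbit by a prime and put $T_j=G'_{s-j,s}G_{s-j,s}^{-1}$. In the operator norm of $\ell^\infty$,

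$$\|T_{j+1}-T_j\|=\|G'_{s-j,s}(A'_{s-j-1}A^{-1}_{s-j-1}-\mathrm{Id})G_{s-j,s}^{-1}\|\le C(M\kappa^2)^j.$$

By Eq. (12), $T_s$ is therefore within $C(M\kappa^2)^j+C_j\varepsilon$ of a diagonal matrix with entries in $[1/C_0,C_0]$. Take $j$ large and then $\varepsilon$ small, and note that $\chi'=T_s\chi$. We obtain a set of pasts, of conditional probability at least $e^{-I_1n_1-o(t)}$, on which Eq. (21) holds with $c_1=1/(8C_0^2)$ for *all* gap symbols. Fix such a past.

We use the gap to concentrate $\xi$ on $y$. For $0<\vartheta\le1$ define

$$Q_\vartheta(\xi)=\sum_{z\ne y}[\omega(z-y)+\vartheta]\,|\xi(z)|/|\xi(y)|.$$

Initially $Q_\vartheta\le\bar Q\equiv\|\omega\|_1+1$ for $\vartheta=e^{-\nu t}$. Cross the gap backwards in blocks of $m$ steps, each mapping $\xi$ to $\xi'=\xi G$. Strict convexity gives $L_0(2)>2\ln b$, so for large $m$ some word makes $D_y/b^m$ arbitrarily large.

Impose this word at $y$, which has probability at least $c^m$. By Eq. (14), every other $D_z$ has conditional mean at most $Cb^m$. Suppose $Q_\vartheta(\xi)\le\bar Q$. With conditional probability at least $1/2$, Eq. (12) and Markov's inequality give

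$$|\xi'(y)|\ge\tfrac12D_y|\xi(y)|,\qquad Q_\vartheta(\xi')\le\frac{4Cb^m\bar Q+C_m\varepsilon}{D_y}\le\frac{c_1}4,$$

for $m$ large and then $\varepsilon$ small. We may thus double $\vartheta$ after each block until it reaches 1, which happens within the gap if $K\ge2m$. With probability at least $e^{-Cn}$, the final row $\xi''$ satisfies

$$|\xi''(y)|\ge\|\xi\|_\infty,\qquad\sum_{z\ne y}|\xi''(z)|\le\tfrac12c_1|\xi''(y)|.$$

Together with Eq. (21), this gives $|\xi''\cdot\chi|\ge e^{ht-o(t)}$. The total probability is at least $e^{-It-O(\nu t)}$. Letting $\nu\to0$ proves Eq. (20).

We must still show that the disturbance reaches the rapidly growing regions with a nonvanishing component. After one step it is proportional to $W=\int_0^1DF(u(0)+s\tau e_0)e_0\,ds$, where $\tau=0$ stands for the infinitesimal case. For $y\ne0$,

$$W_y=\varepsilon w(y)\Big[\frac{\sin\pi\tau}{\pi\tau}\,\psi_\varphi(u^0(y,0))+O(\varepsilon)\Big],\qquad\psi_\varphi(z)=f'(z)\cos2\pi(\varphi-z),\tag{22}$$

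with $\varphi=u(0,0)+\tau/2$.

The function $\psi_\varphi$ changes sign and has two zeros, whereas a sign-changing function of $f(z)$ has at least $2b$. So $\psi_\varphi$ takes different values at two preimages of some point. By compactness, there are $n_0$ and $c_2>0$, depending only on $f$, with the following property. For every $\varphi$, there are two words of length $n_0$, differing only in their first letter, whose values of $\psi_\varphi$ differ by at least $c_2$, whatever symbols follow.

Take $R'>I/d$ and put $\rho=e^{R't}$, $\ell=e^{\nu t}$ and $\eta=\ell^{-c_0}$. Place a grid of spacing $\ell^K$ in $2\rho\le|x|\le3\rho$, with $K\ge3$ large and then $\nu$ small. Call a grid site *good* if its truncated row $\hat\xi_x=e_x^T\hat G_{n_0,t}$ satisfies

$$\|\hat\xi_x\|_\infty\ge e^{ht-o(t)},\qquad\|e_x^T\mathcal E_{n_0,t}\|_1\le\eta^{1/2}e^{ht}.\tag{23}$$

By Eq. (19), the second condition fails with probability at most $\eta^{q/2}e^{-It+o(t)}$. By Eqs. (20) and (16), the first then has probability at least $e^{-It-o(t)}$, even given its outcome at the other grid sites. Comparison with a binomial law and Markov's inequality yield at least $e^{(dR'-I-dK\nu)t-o(t)}$ good sites, except with exponentially small probability. Only symbols at times $\ge n_0$ have been used.

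Divide the good sites into groups of $t$ sites. In a group $x_1,\dots,x_t$, let $y_i$ maximize $|\hat\xi_{x_i}|$. Freeze all symbols except the words at the $y_i$ at times $0\le k<n_0$. The phase $\varphi$ then varies only by $O(t\rho^{-\alpha})$, so one pair of words serves throughout. Call two configurations *partners* if they differ by exchanging these two words on a nonempty subset $Y$ of the $y_i$.

An event that never contains two partners has conditional probability at most $(1-c^2)^t$. Indeed, each word has conditional probability at least $c$. The number $j$ of sites carrying one of the two words therefore dominates a binomial variable with parameters $t$ and $c$. Within the corresponding class of $2^j$ partners, a single configuration has probability at most $(1-c)^j$.

Partners have the same orbit for $k\ge1$. At time zero they differ at $z$ by at most $C\mathbf 1_Y(z)+C\varepsilon\sum_{y\in Y}\omega(z-y)$. Let $V_k$ be the difference of their disturbances, so that $V_1=W'-W$. In the finite case $V_k=(v'(k)-v(k))/\tau$, with real lifts starting from $v(1)=u(1)+\tau W$ and $v'(1)=u(1)+\tau W'$. For $y\in Y$ and large $t$, Eqs. (9) and (22) give

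$$c\varepsilon\rho^{-\alpha}\le|V_1(y)|\le C\varepsilon\rho^{-\alpha},\qquad\sum_{0<|z-y|\le\ell^2}|V_1(z)|\le C\varepsilon^2\rho^{-\alpha},\qquad\|V_1\|_1\le Ct\rho^{-\alpha}.\tag{24}$$

In the middle bound, the other sites of $Y$ and the shift of $\varphi$ are negligible because $t\ell^{2d-K\alpha}\to0$.

The next $n_0-1$ steps multiply $V_1$ by an expanding diagonal matrix plus $O(\varepsilon\Omega)$. So $V_{n_0}$ also obeys Eq. (24), with $\ell^2/2$ in place of $\ell^2$. For $y_i\in Y$, the row $\hat\xi_{x_i}$ is supported within $2t\ell$ of its maximum at $y_i$. For small $\varepsilon$ the term at $y_i$ therefore dominates $\hat\xi_{x_i}\cdot V_{n_0}$. By Eq. (23), any matrices with $|\tilde A_k-A_k|\le\eta\Omega_\beta$ satisfy

$$|(\tilde G_{n_0,t}V_{n_0})(x_i)|\ge c\varepsilon\rho^{-\alpha}\|\hat\xi_{x_i}\|_\infty-Ct\eta^{1/2}e^{ht}\rho^{-\alpha}\ge e^{(h-\alpha R')t-o(t)}.\tag{25}$$

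We can now prove (ii). Equation (17) gives

$$\langle N_t\rangle\le\exp\{[L(q)-qa-(\alpha q-d)R]t+o(t)\},$$

and for $R=0$ the origin may be included. The Borel–Cantelli lemma gives the upper bounds.

For the lower bounds take $a<a'<\Lambda^*(R)$. The function $L(q)-qa'-(\alpha q-d)R$ is at least $q[\Lambda^*(R)-a']$, so it attains a positive minimum on $q\ge q_c+\zeta$. At the minimizer there is a subgradient $h\ge a'+\alpha R$ of $L$, with equality unless $q=q_c+\zeta$. Choose

$$R'=(h-a')/\alpha\ge R,\qquad\text{so that}\qquad dR'-I\ge\Sigma(R,a')-C\zeta>0\tag{26}$$

for small $\zeta$.

By Eq. (25) with $\tilde A=A$, two partners cannot both have $|\delta u(x_i,t)|<e^{at}$ for all $i$. So, except with exponentially small probability, at least half of the groups contain a site counted by $N_t$. Apply the Borel–Cantelli lemma, and let $\nu,\zeta\to0$ and $a'\downarrow a$. Since $\Sigma$ is concave, hence continuous, in $a<\Lambda^*(R)$, this proves Eqs. (5) and (6).

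For $R>S$ we have $\Lambda^*(R)<0$, and for $R<S$ we have $\Lambda^*(R)\ge\lambda(1-R/S)>0$. This proves Eq. (7) for $r(t)$.

Consider now a finite disturbance. We have $\ln(1/\kappa)\le\alpha S\le\ln M$. Since $M\kappa^2<1$, any $R<S$ close to $S$ satisfies $2\alpha R>\ln M$. Use Eq. (26) with $0<a'<\Lambda^*(R)$.

Call a configuration *slow* if $|\Delta(x,k)|<\theta$ for all $|x|\ge\rho/2$ and $k\le(1+\nu)t$. In that region one step cannot wrap the difference around the circle, because $\theta\le1/(4m_+)$. Hence

$$|\Delta(k)|\le m_-^{-1}|\Delta(k+1)|+C\varepsilon\Omega|\Delta(k)|+\mathbf 1_{\{|x|<\rho/2\}}.$$

Iteration gives $|\Delta(x,k)|\le C(\kappa^{\nu t}+\rho^{d-\alpha})=o(\eta)$ for $|x|\ge3\rho/4$ and $k\le t$.

Suppose that two partners are both slow. Then $\tau V_k(x)$ is $o(\eta)$ modulo 1 in this range. By induction the same holds as a real number, since $|\tau V_{k+1}(x)|\le m_+(|\tau V_k(x)|+\varepsilon/\pi)<1/2$.

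Write $V_{k+1}=\bar A_kV_k$, where $\bar A_k$ is the Jacobian averaged between $v(k)$ and $v'(k)$. By Eq. (9), $|\bar A_k-A_k|\le\eta\Omega$ on the entries with both indices outside the ball $|z|<\rho$. Define $\tilde A_k$ to be $\bar A_k$ on these entries and $A_k$ elsewhere.

This replacement affects only paths that visit the ball. Both matrices are bounded by $m_+\mathrm{Id}+C\varepsilon\Omega$, so

$$|V_t(x_i)-(\tilde G_{n_0,t}V_{n_0})(x_i)|\le CtM^t\rho^{-\alpha}\|V_{n_0}\|_1\le Ct^2M^t\rho^{-2\alpha}\to0.$$

Equation (25) now forces $|V_t(x_i)|\ge e^{a't-o(t)}$ for $y_i\in Y$, a contradiction. Slow configurations therefore have exponentially small probability. It follows that $\liminf t^{-1}\ln r_\tau(t)\ge S$.

To show that nonlinearity cannot accelerate the front, take $R>S$ close to $S$ and choose $q$ with $L(q)<(\alpha q-d)R$. Necessarily $\alpha q>2d$, since otherwise

$$\frac{L(q)}{\alpha q-d}\ge\frac{2\ln(1/\kappa)}\alpha>\frac{\ln M}\alpha\ge S.$$

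If $q\ge1$, write $v(k)-u(k)$ as the integral of the tangent vector along the initial segment. Jensen's inequality and Eqs. (15) and (17) give $\langle|\Delta(x,k)|^q\rangle\le e^{L(q)k+o(k)}\omega(x)^q$. The sum over $|x|\ge e^{Rt}$ and $k\le t$ is exponentially small, as required.

If $q<1$, put $\rho_k=e^{Rk+\nu t}$ and $B_k=\{|x|<\rho_k\}$. Take $\beta=\alpha$ and $\eta=e^{-\nu't}$, with $0<q\nu'<(\alpha q-2d)\nu$. Suppose inductively that $|\Delta(k)|\le c\eta$ outside $B_k$ for all $k<n$.

Averaging the Jacobian over this outer part of $\Delta(k)$ gives

$$\Delta(k+1)=\bar A_k\Delta(k)+O(\Omega\mathbf 1_{B_k}),\qquad|\bar A_k-A_k|\le\eta\Omega.$$

The remainder includes the reduction modulo 1, which occurs only where $\Omega\mathbf 1_{B_k}\ge c$. Thus

$$|\Delta(n)|\le U_n\equiv C\sum_{k<n}(|G_{k+1,n}|+\mathcal E_{k+1,n})\,\Omega\mathbf 1_{B_k},$$

and $U_n$ depends only on the reference orbit. A site $x\notin B_n$ is at distance at least $(1-e^{-R})|x|$ from each $B_k$ with $k<n$. Equations (17) and (19) therefore give, for $n\le t$,

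$$\sum_{x\notin B_n}\langle U_n(x)^q\rangle\le e^{o(t)}\sum_{k<n}e^{L(q)(n-k)}\rho_k^d\,\rho_n^{d-\alpha q}\le e^{o(t)}\sum_{k<n}\rho_k^{2d-\alpha q}.$$

This is exponentially smaller than $\eta^q$. Except with exponentially small probability, the induction continues up to $n=t$, and then $r_\tau(t)\le\rho_t$. Letting $\nu\to0$ and $R\downarrow S$ completes the proof of (iii).

It remains to take the weak-coupling limit. Fix $q>q_c$ and $m$. For small $\varepsilon$, Eq. (12) shows that $\|\xi G_{s,s+m}\|_q^q$ is within a factor 2 of $\sum_zD_z^q|\xi(z)|^q$, for every $\xi$. By Eq. (14), the conditional mean of $D_z^q$ is within a factor $C_q$ of $Z_m(q)$. Iterating backwards in time gives

$$|L(q)-m^{-1}\ln Z_m(q)|\le m^{-1}\ln(2C_q).$$

Hence $L\to L_0$ as $\varepsilon\to0$. The convergence is uniform on bounded sets, because the slopes are bounded.

Since $\lambda=\lim_{q\downarrow q_c}L(q)/q$, the limit of $\lambda$ in Eq. (8) follows. For $S$, only $q>2q_c$ matters. On $q\ge q_1$ the ratio in Eq. (7) is at least $1-q_c/q_1$ times its value at $q_1$. The infimum therefore converges too.

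Finally, $L_0(q)/q$ is strictly increasing. Treating $q\le2q_c$ and $q\ge2q_c$ separately gives

$$\frac{L_0(q)}{\alpha q-d}\ge\min\Big\{\frac{2L_0(q_c)}d,\frac{L_0(2q_c)}{2d}\Big\}>\frac{L_0(q_c)}d.$$

After decreasing $\varepsilon_0$, this proves (iv). The upper estimate on the moments holds uniformly in finite boxes. By Jensen's inequality, $S>\lambda/\alpha$ therefore also holds if $\lambda$ is taken to be the maximal exponent of any finite box.

The comparison with Ref. [4] is now direct. Replacing the multipliers by $e^\lambda$ amounts to setting $L(q)=q\lambda$, and Eqs. (5) and (7) then reduce to $\lambda-\alpha R$ and $\lambda/\alpha$. Along any world line $|x|\simeq e^{Rt}$ chosen in advance, Eq. (17) bounds the almost sure growth rate by $\lambda-\alpha R$. An average of $\ln|\delta u|$ along such a line, which is the quantity computed there, cannot detect the sites that form the front.

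Equation (6) also gives $\Sigma(0,a)=d(\lambda-a)/\alpha$ for $a<\lambda$. The profile $e^{\lambda t}|x|^{-\alpha}$ is thus correct to exponential order once the amplitudes are rearranged in decreasing order. About $e^{d\lambda t/\alpha}$ sites exceed the threshold, but they are scattered over the much larger radius $e^{St}$.

In conclusion, a disturbance in the lattice (1), whether infinitesimal or finite, first reaches distance $l$ after a time asymptotic to $(\ln l)/S$. The rate $S$ is fixed by the generalized Lyapunov exponents and exceeds $\lambda/\alpha$ however weak the coupling. The proof requires weak coupling and smooth maps satisfying Eq. (2). Whether Eq. (7) extends to strong coupling, or to the tent maps simulated in Ref. [4], remains open.

---

[1] R. J. Deissler and K. Kaneko, Phys. Lett. A **119**, 397 (1987).

[2] A. Torcini, P. Grassberger and A. Politi, J. Phys. A **28**, 4533 (1995).

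[3] G. Paladin and A. Vulpiani, J. Phys. A **27**, 4911 (1994).

[4] A. Torcini and S. Lepri, Phys. Rev. E **55**, R3805 (1997); arXiv:chao-dyn/9609003.

[5] X. Chen and T. Zhou, arXiv:1808.09812.

[6] S. Sabra and J. G. Rau, arXiv:2610.40417.

[7] X. Cabré and J.-M. Roquejoffre, Commun. Math. Phys. **320**, 679 (2013).

[8] D. Métivier, R. Bachelard and M. Kastner, Phys. Rev. Lett. **112**, 210601 (2014).

[9] L. Chen and R. C. Dalang, arXiv:1409.4305; Y. Shiozawa and J. Wang, arXiv:2509.23534.

[10] B. Derrida and H. Spohn, J. Stat. Phys. **51**, 817 (1988).

[11] K. A. Takeuchi, H. Chaté, F. Ginelli, A. Politi and A. Torcini, Phys. Rev. Lett. **107**, 124101 (2011); D. Velasco, J. M. López and D. Pazó, arXiv:2110.01949.

[12] D. Ruelle, *Thermodynamic Formalism* (Addison-Wesley, 1978); W. Parry and M. Pollicott, Astérisque **187–188** (1990).

[13] L. A. Bunimovich and Ya. G. Sinai, Nonlinearity **1**, 491 (1988); J. Bricmont and A. Kupiainen, Commun. Math. Phys. **178**, 703 (1996).

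[14] H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, 1988), Chap. 8.

[15] V. A. Pliss, Differ. Uravn. **8**, 268 (1972).

[16] C. Bonatti and M. Viana, Ergodic Theory Dynam. Systems **24**, 1295 (2004). For the joining of orbit segments in finite-dimensional cocycles, see K. Park, arXiv:1903.03928.
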